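\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sst}{\par\bigskip\refstepcounter{subsection}\textbf{\thesubsection. }}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\mt}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rtc}[1]{C_{#1}^{\mathrm{red}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

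\title{Tangent cones to Schubert varieties for involutions:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and the main results}

\sst Fix a connected complex reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subseteq B$. We write $\Phi$, $\Phi^+$ and $W$ for the corresponding roots, positive roots and Weyl group. The length function on $W$ is $l$, the Bruhat order is $\leq$, and $\dot w\in G$ is a representative of $w\in W$. Let $p$ be the base point of the flag variety $\Fo=G/B$. It lies on every Schubert variety $X_w=\overline{B\dot wp}$. If $\mt$ is the maximal ideal of the local ring of $X_w$ at $p$, put
$$R_w=\bigoplus_{i\geq0}\mt^i/\mt^{i+1},\qquad C_w=\operatorname{Spec}R_w.$$
The closed subscheme $C_w$ of $T_p\Fo$ is the \emph{tangent cone} to $X_w$ at $p$. Its underlying variety $\rtc{w}$ is the \emph{reduced tangent cone}.

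Different elements of $W$ often share a tangent cone, see \cite{FKMO}. The low-rank computations of D.Yu.~Eliseev and A.N.~Panov \cite{EP} suggested that this never happens for involutions, that is, for elements whose square is the identity.

\begin{conjecture}[A.N. Panov, 2011]\label{conj}
Distinct involutions in $W$ have distinct tangent cones.
\end{conjecture}

Eliseev and M.V.~Ignatyev \cite{EI} settled types $A_n$, $F_4$ and $G_2$. Types $B_n$ and $C_n$ are the subject of the first main theorem of M.A.~Bochkarev, Ignatyev and A.A.~Shevchenko \cite[Theorem~1.2]{BIS}. Its proof compares Kostant--Kumar polynomials by induction on the rank, with a case analysis in the nil-Hecke ring. Later, Ignatyev and Shevchenko treated the so-called basic involutions in type $D_n$ \cite{ISD} and certain pairs of involutions in type $E$ \cite{ISE}; see \cite{BI} for a recent account. We give a short argument that uses neither induction nor the classification of root systems. It therefore proves the whole Conjecture, including the remaining cases in types $D$ and $E$.

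\begin{theorem}\label{theo:non_red}
Let $\Phi$ be arbitrary. If $\sigma,\tau\in W$ are involutions and $C_{\sigma}=C_{\tau}$ as subschemes of $T_p\Fo$, then $\sigma=\tau$.
\end{theorem}

The second main theorem of \cite{BIS} concerns reduced cones.

\begin{theorem}[{\cite[Theorem 1.3]{BIS}}]\label{theo:red}
Let $\Phi$ be a sum of root systems of types $A$ and $C$. If $\sigma,\tau\in W$ are involutions and $\rtc{\sigma}=\rtc{\tau}$ as subvarieties of $T_p\Fo$, then $\sigma=\tau$.
\end{theorem}

The original proof combines a dimension formula for coadjoint orbits with length computations in Weyl groups of higher rank. S.~Bondar and Ignatev \cite{BI} follow the same plan in affine type $A$. Our proof needs only ranks of submatrices. We make no claim about reduced cones in other types.

Subsection~\ref{sst:charts} fixes coordinates on $\Fo$. Section~\ref{sect:non_red} proves Theorem~\ref{theo:non_red}. As in S.~Kumar's work \cite{Kumar} and in \cite{EI}, \cite{BIS}, the invariant used there is the $T$-character of $R_w$. The new step is to restrict its numerator to the subtorus fixed by an involution, where it can be read off at a smooth point of the Schubert variety. This may be compared with \cite[Lemma~2.6]{BIS}, which tests divisibility by one root, that is, restricts to one root hyperplane.

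Section~\ref{sect:red}, which is independent of Section~\ref{sect:non_red}, proves Theorem~\ref{theo:red}. The rank functions and the matrices $f_{\sigma}$ used there come from Ignatyev's papers \cite{Ig1}, \cite{Ig2}, where rank inequalities are proved on the closure of the $B$-orbit of $f_{\sigma}$. We observe that they hold on the entire tangent cone, so that no information about orbits is needed. Rank matrices are also the main tool of \cite{FKMO}.

\sst\label{sst:charts} Let $\gt_{\alpha}$ be the root spaces of the Lie algebra of $G$, and let $\nt$ and $\nt^-$ be the sums of the positive and of the negative ones. We use the Bruhat decomposition in the following form (see \cite[\S28]{Hum}). For $v\in W$, put $\nt_v^-=\mathrm{Ad}(\dot v)\nt^-$. The map
$$x\mapsto\exp(x)\dot vp$$
is a $T$-equivariant isomorphism of $\nt_v^-$ onto an open set $V_v\subseteq\Fo$, and it takes the subspace $\nt\cap\nt_v^-$ onto the cell $B\dot vp$. This cell is thus closed in $V_v$ and dense in $X_v$, so
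\begin{equation}\label{eq:chart}
X_v\cap V_v=B\dot vp\cong\nt\cap\nt_v^-.
\end{equation}
The cell $B\dot vp$ lies in $X_w$ if $v\leq w$, and is disjoint from $X_w$ otherwise.

We identify both $V=V_{\mathrm{id}}$ and $T_p\Fo$ with $\nt^-$. Let $\Au=\Cp[\nt^-]$, and let $I_w\subset\Au$ be the ideal of all polynomials vanishing on $X_w\cap V$. Then $R_w$ is the quotient of $\Au$ by the ideal generated by the lowest-degree forms of the elements of $I_w$.

\section{Arbitrary type, non-reduced case}\label{sect:non_red}

\sst The torus $T$ acts on $\Au$, and the root coordinates on $\nt^-$ have the weights $\alpha\in\Phi^+$. Hence the weight spaces of $\Au$ are finite-dimensional, and its formal character is $\ch\Au=\prod_{\alpha\in\Phi^+}(1-e^{\alpha})^{-1}$. By the multigraded form of Hilbert's syzygy theorem \cite[Chapter~8]{MS}, there is a $T$-equivariant free resolution
\begin{equation}\label{eq:res}
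0\to\Au\otimes M_k\to\dots\to\Au\otimes M_0\to\Au/I_w\to0,
\end{equation}
in which the $M_i$ are finite-dimensional $T$-modules. Define a regular function on $T$ by
$$K_w(t)=\sum_i(-1)^i\tr(t\mid M_i).$$
Passing to the associated graded ring does not change the dimensions of the weight spaces of $\Au/I_w$. So \eqref{eq:res} gives
\begin{equation}\label{eq:K}
K_w=\ch R_w\cdot\prod_{\alpha\in\Phi^+}(1-e^{\alpha}).
\end{equation}
In particular, \emph{$K_w$ depends only on the subscheme $C_w\subseteq T_p\Fo$}.

The value $K_w(t)$ can be computed at any fixed point of $t$. This is a standard principle of equivariant $K$-theory (cf.\ \cite{KK}, \cite[Chapter~5]{CG}), and we include the proof.

\begin{lemma}\label{lemm:trace}
Let $w\in W$, and suppose that $t\in T$ fixes a point $y\in V$.

\textup{i)} If $y\notin X_w$, then $K_w(t)=0$.

\textup{ii)} If $y$ is a smooth point of $X_w$, with normal space $\Nu=T_y\Fo/T_yX_w$, then $K_w(t)=\det(1-t\mid\Nu^*)$.
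\end{lemma}

\begin{proof}
Tensor the free modules in \eqref{eq:res} with the residue field $\Cp_y$ of $y$. We get a complex with terms $M_i$, whose differentials commute with $t$ because $ty=y$. The alternating sum of traces does not change on passing to homology, so
$$K_w(t)=\sum_i(-1)^i\tr\bigl(t\mid\Tor_i^{\Au}(\Au/I_w,\Cp_y)\bigr).$$
These Tor spaces can be computed after localizing at $y$. In case i) the localization of $\Au/I_w$ is zero.

In case ii), choose weight vectors $f_1,\dots,f_c\in I_w$ whose differentials at $y$ form a basis of $\Nu^*$. Locally at $y$, they are a regular sequence generating $I_w$. Their Koszul complex is therefore a $t$-equivariant free resolution of the localization of $\Au/I_w$, and all its maps vanish at $y$. Thus $\Tor_i\cong\bigwedge^i\Nu^*$ compatibly with $t$, and the sum above is $\det(1-t\mid\Nu^*)$.
\end{proof}

\sst Let $\sigma\in W$ be an involution. Put
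$$S=\{a\cdot\sigma(a)\mid a\in T\},\qquad\Psi=\{\alpha\in\Phi^+\mid\sigma\alpha\in\Phi^+\}.$$
The set $S$ is a subtorus of $T$, being the image of an endomorphism. Since $\sigma^2=\mathrm{id}$, each element of $S$ is fixed by $\sigma$. \emph{No root $\alpha\in\Psi$ is trivial on $S$}: indeed, $e^{\alpha}(a\cdot\sigma(a))=e^{\alpha+\sigma\alpha}(a)$, and a sum of two positive roots is non-zero.

\begin{proposition}\label{prop:main}
One has
$$K_{\sigma}|_S=\prod_{\alpha\in\Psi}(1-e^{\alpha})|_S\neq0,\qquad\text{and}\qquad K_w|_S=0\ \text{ for all $w\in W$ with }\sigma\nleq w.$$
\end{proposition}

\begin{proof}
Let $L$ be the centralizer of $S$ in $G$. It contains $\dot\sigma$, and it is connected, as is the centralizer of any torus in a connected group \cite[Theorem~22.3]{Hum}. The orbit $Lp$ is therefore irreducible, and it consists of $S$-fixed points. It meets the open sets $V$ and $V_{\sigma}$, at $p$ and $\dot\sigma p$ respectively, so it meets their intersection. We obtain an $S$-fixed point $y\in V\cap V_{\sigma}$.

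Now look at $y$ in the chart
$$V_{\sigma}\cong\nt_{\sigma}^-=(\nt\cap\nt_{\sigma}^-)\oplus\bigoplus_{\alpha\in\Psi}\gt_{-\alpha}.$$
The torus $S$ fixes no non-zero vector of the second summand, so $y$ lies in the first one. By \eqref{eq:chart}, this means that $y\in B\dot\sigma p$, that $X_{\sigma}$ is smooth at $y$, and that its normal space at $y$ is $\bigoplus_{\alpha\in\Psi}\gt_{-\alpha}$ as an $S$-module. Lemma~\ref{lemm:trace}~ii) gives the formula for $K_{\sigma}|_S$. The product is non-zero because $S$ is irreducible and no factor vanishes identically on it.

If $\sigma\nleq w$, then $X_w$ is disjoint from $B\dot\sigma p$. So $y\notin X_w$, and Lemma~\ref{lemm:trace}~i) applies to every $t\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:non_red}]
If $C_{\sigma}=C_{\tau}$, then $K_{\sigma}=K_{\tau}$ by \eqref{eq:K}. Proposition~\ref{prop:main} forces $\sigma\leq\tau$. By symmetry $\tau\leq\sigma$, so $\sigma=\tau$.
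\end{proof}

\begin{example}
Let $G=\SL_4(\Cp)$, $\sigma=(1,4)$, $\tau=(1,3)(2,4)$ and $t=\mathrm{diag}(t_1,\dots,t_4)$. In $V$, the variety $X_{\sigma}$ is given by the lower left $2\times2$ minor of $\exp x$. The variety $X_{\tau}$ is the complete intersection given by the $(4,1)$ entries of $\exp x$ and $\exp(-x)$. Hence
$$K_{\sigma}(t)=1-\frac{t_1t_2}{t_3t_4},\qquad K_{\tau}(t)=\Bigl(1-\frac{t_1}{t_4}\Bigr)^2.$$
On the torus $S$ attached to $\sigma$ we have $t_1=t_4$, and these functions become $1-t_2/t_3$ and $0$.
\end{example}

\begin{remark}
i) We also recover the intermediate result of \cite{EI} and \cite{BIS} that distinct involutions have distinct Kostant--Kumar polynomials $d_w$, now in all types. Up to sign, $d_w$ is the lowest-degree form of the power series $K_w(\exp h)$, $h\in\operatorname{Lie}T$. Its degree is the codimension $|\Phi^+|-l(w)$ of $X_w$ \cite[Section~8.5]{MS}. Since $|\Psi|=|\Phi^+|-l(\sigma)$, Proposition~\ref{prop:main} shows that on $\operatorname{Lie}S$ one has $d_{\sigma}=\pm\prod_{\alpha\in\Psi}\alpha\neq0$, while $d_w=0$ if $\sigma\nleq w$.

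ii) In Theorem~\ref{theo:non_red} it is enough to assume that $\sigma$ is an involution. Indeed, $C_{\sigma}=C_{\tau}$ still gives $\sigma\leq\tau$, and $l(\sigma)=\dim C_{\sigma}=\dim C_{\tau}=l(\tau)$.
\end{remark}

\section{Types $A_n$ and $C_n$, reduced case}\label{sect:red}

\sst The flag variety and its Schubert subvarieties depend only on $\Phi$. So we may take for $G$ a product of groups $\SL_m(\Cp)$ and $\Sp_{2m}(\Cp)$, placed block-diagonally in $\mathrm{GL}_N(\Cp)$, with antidiagonal Gram matrices for the symplectic forms. Let $B$ and $T$ consist of the upper-triangular and the diagonal matrices in $G$. Then the elements of $\nt^-$ are strictly lower-triangular, each $\dot w$ is a monomial matrix, and $W$ becomes a group of permutations of $\{1,\dots,N\}$.

For an $N\times N$ matrix $g$, let $\pi_{i,j}(g)$ be its submatrix with rows $i,\dots,N$ and columns $1,\dots,j$. Put
$$r_w(i,j)=\rk\pi_{i,j}(\dot w)=\#\{k\leq j\mid w(k)\geq i\}.$$

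\begin{lemma}\label{lemm:rank}
If $w\in W$, $x\in\rtc{w}$ and $i>j$, then $\rk\pi_{i,j}(x)\leq r_w(i,j)$.
\end{lemma}

\begin{proof}
Put $r=r_w(i,j)$, and let $D(g)$ be a minor of order $r+1$ of $\pi_{i,j}(g)$. Multiplying $g$ on either side by an invertible upper-triangular matrix does not change the rank of $\pi_{i,j}(g)$. Hence $D$ vanishes on $\overline{B\dot wB}$, and the polynomial $z\mapsto D(\exp z)$ on $\nt^-$ belongs to $I_w$. Since $i>j$, the submatrix $\pi_{i,j}$ contains no diagonal entry. The expansion $\exp z=1+z+\dots$ therefore gives
$$D(\exp z)=D(z)+(\text{terms of degree}>r+1).$$
So $D(z)$ is either identically zero on $\nt^-$ or the lowest-degree form of an element of $I_w$. In both cases $D(x)=0$.
\end{proof}

The next fact is noted in \cite{Ig2} and \cite{BIS}; a proof in affine type $A$ is written out in \cite{BI}.

\begin{lemma}\label{lemm:f}
For each involution $\sigma\in W$, the cone $\rtc{\sigma}$ contains a matrix $f_{\sigma}$ whose non-zero entries occupy exactly the positions $(\sigma(k),k)$ with $\sigma(k)>k$.
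\end{lemma}

\begin{proof}
Write $E_{i,j}$ for the matrix units. In a special linear block, the reflections $s_{\beta}$, $\beta\in\Phi^+$, are the transpositions $(j,i)$ with $j<i$, and $\gt_{-\beta}$ is spanned by $e_{-\beta}=E_{i,j}$. In a symplectic block, let $k\mapsto\bar k$ reverse the order of the indices; the elements of $W$ commute with this map. Here the reflections and root vectors are
$$s_{\beta}=(j,\bar j),\ \ e_{-\beta}=E_{\bar j,j}\ \ (j<\bar j),\qquad
s_{\beta}=(j,i)(\bar i,\bar j),\ \ e_{-\beta}=E_{i,j}\pm E_{\bar j,\bar i}\ \ (j<i\neq\bar j).$$
Grouping the $2$-cycles of $\sigma$ accordingly, we write $\sigma$ as a product of reflections $s_{\beta}$ that move pairwise disjoint sets of indices. The sum $f_{\sigma}$ of the corresponding vectors $e_{-\beta}$ has the required shape.

The subgroups $G_{\beta}\cong\SL_2(\Cp)$ attached to these roots act on disjoint sets of coordinates, so they commute. For $c\neq0$, the Bruhat decomposition of $G_{\beta}$ gives $\exp(ce_{-\beta})\in(B\cap G_{\beta})\dot s_{\beta}(B\cap G_{\beta})$. Multiplying over $\beta$, we get $\exp(cf_{\sigma})\in B\dot\sigma B$. Thus every polynomial in $I_{\sigma}$ vanishes on the line $\Cp f_{\sigma}$. So do its homogeneous components, whence $f_{\sigma}\in\rtc{\sigma}$.
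\end{proof}

\sst The two Lemmas let us read an involution off its reduced tangent cone.

\begin{proposition}\label{prop:red}
If $\sigma\in W$ is an involution and $i>j$, then
$$r_{\sigma}(i,j)=\max\{\rk\pi_{i,j}(x)\mid x\in\rtc{\sigma}\}.$$
\end{proposition}

\begin{proof}
Lemma~\ref{lemm:rank} bounds the maximum by $r_{\sigma}(i,j)$. The bound is attained at the matrix $f_{\sigma}$ of Lemma~\ref{lemm:f}, because $\pi_{i,j}(f_{\sigma})$ and $\pi_{i,j}(\dot\sigma)$ have their non-zero entries in the same positions, at most one in each row and column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:red}]
By Proposition~\ref{prop:red}, the variety $\rtc{\sigma}$ determines $r_{\sigma}(i,j)$ for all $i>j$. With the convention $r_{\sigma}(i,0)=0$, the difference $r_{\sigma}(i,j)-r_{\sigma}(i,j-1)$ equals $1$ if $\sigma(j)\geq i$, and $0$ otherwise. So $\rtc{\sigma}$ determines which $j$ satisfy $\sigma(j)>j$, together with the value $\sigma(j)$ for each of them. These pairs $(j,\sigma(j))$ are all the $2$-cycles of $\sigma$, so they determine $\sigma$.
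\end{proof}

\end{document}
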